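\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Josephson phase-lock areas]{Phase-lock areas of the Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By splitting the recurrence of the double confluent Heun equation into a finite Jacobi matrix and its tails, we show that the Shapiro steps of the overdamped Josephson junction collapse at the Dirichlet eigenvalues of a Schr\"odinger operator on the disc.
For all frequencies, this proves the connectivity conjecture for the phase-lock areas, the conjectured bound on their position, and their self-similarity under a Painlev\'e III flow.
We also prove the conjectured genus formula for the spectral curves and determine a low-frequency limit of the areas.
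\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The phase difference across an overdamped Josephson junction driven by a current $B+A\cos\omega t$ satisfies
\begin{equation}\label{rsj}
\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t
\end{equation}
(cf. e.g. \cite{lik}). The mean voltage is proportional to the rotation number $\rho=\lim_{t\to\infty}\phi(t)/(\omega t)$, whose plateaus as a function of $B$ are the Shapiro steps \cite{sha}. For fixed $\omega>0$ these plateaus sweep out the \emph{phase-lock areas} $L_n=\{(B,A)\mid \rho=n\}$, which occur only for integral $n$ \cite{bkt}. Each area is bounded by two curves with Bessel asymptotics \cite{kr} that cross infinitely often. The crossings with $A\neq 0$, at which the step disappears, are called \emph{constrictions}, and the line $\Lambda_n=\{B=n\omega\}$ is called the \emph{axis} of $L_n$.

Much of what is known about this picture rests on a reformulation of Eq. \eqref{rsj} as a double confluent Heun equation, studied by Buchstaber and Tertychnyi \cite{bt13,bt15}. Entire solutions detect the constrictions \cite{bt15,bg16}, which can occur only for integral $B/\omega$ \cite{gkfs}. Polynomial solutions are parametrized by an algebraic \emph{spectral curve} $\Gamma_n$ and detect further intersections of $\Lambda_n$ with the boundaries of the areas \cite{bt13,bg17}. Glutsyuk proved that $L_n\cap\Lambda_n$ contains a ray \cite{g19}. By combining isomonodromic deformations with slow-fast analysis, Bibilo and Glutsyuk then showed that all constrictions of $L_n$ lie on $\Lambda_n$, and that near each of them the axis runs inside $L_n$ \cite{bib}. They also proposed the return map of a Painlev\'e III foliation as an explanation for the resemblance between consecutive components of $L_n$. This map and the curves traced by the constrictions were analyzed near $\omega=\infty$ in \cite{g23}. The curves $\Gamma_n$ were shown to be irreducible by Glutsyuk and Netay, who computed their genus for $n\leq 20$ \cite{gn}.

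These papers leave the following conjectures and questions open, and we know of no later solution.
\begin{itemize}
\item[(A)] \emph{Connectivity} \cite{g19,bib}. For $n\geq1$, is the part of $L_n\cap\Lambda_n$ in the upper half-plane a single ray?
\item[(B)] \emph{Position} \cite{bg17,g19}. For $n\geq 0$, does $L_{n+1}$ lie strictly to the right of $\Lambda_n$?
\item[(C)] \emph{Self-similarity} \cite{bib,g23}. Does every curve of constrictions extend over all frequencies and land at a Bessel zero? Does the return map carry each such curve, and each component between two of them, onto the next one?
\item[(D)] \emph{Genus} \cite{gn}. Is the geometric genus of $\Gamma_n$ equal to $(n-2)^2/4$ for even $n$ and to $(n-1)(n-3)/4$ for odd $n$?
\end{itemize}

The aim of this note is to answer all four affirmatively. We follow the truncation method by which van Diejen and G\"orbe solved a finite discrete Heun equation \cite{dg}. One lets the lattice of a three-term difference equation run through zeros of the outer coefficients, and studies the resulting Jacobi matrix by means of its principal minors, the positivity of its off-diagonal entries and its palindromic symmetry. In the Josephson problem the finite block itself is known, since its determinant is the spectral polynomial of \cite{bt13}. The new step is to treat the infinite pieces cut off by the truncation in the same way. Their principal minors turn out to be, up to factorials, the Taylor coefficients of the radial solutions for the operator
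\begin{equation}\label{disc}
-\omega^2\Delta+\frac{1}{1-r^2}\qquad\text{on the unit disc } r<1 .
\end{equation}
It follows that $(n\omega,A)$ is a constriction precisely when $A^2$ is a Dirichlet eigenvalue of this operator with angular momentum $n$. In the first quadrant the constrictions are thereby confined to $A>1+B+\omega$, whereas the determinant of the finite block can vanish only for $A\leq 1+B$. This separation drives the proofs of (A)--(C), and it also gives a short independent proof of the two theorems of \cite{bib} quoted above.

The material is organized as follows. In Section \ref{sec2} we factorize the Floquet discriminant and isolate the finite Jacobi matrix. Section \ref{sec3} locates the constrictions, determines the rotation number on the axes and analyzes the return map; the answers to (A)--(C) are collected in Theorem \ref{main:thm}. Question (D) is settled in Section \ref{sec4}. In Section \ref{sec5} we let $\omega\to0$, which shows that our bounds are sharp.

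\section{Finite reduction of the Heun equation}\label{sec2}

\subsection{Josephson equation}
In the variables $\tau=\omega t$ and $\theta=\phi+\frac{\pi}{2}$, Eq. \eqref{rsj} reads
\begin{equation}\label{torus}
\frac{d\theta}{d\tau}=\ell+a\cos\theta+s\cos\tau,\qquad
\ell=\frac{B}{\omega},\quad a=\frac{1}{\omega},\quad s=\frac{A}{\omega}.
\end{equation}
The rotation number $\rho(\ell,a,s)$ is continuous, nondecreasing in $\ell$, and satisfies $|\rho-\ell|\leq|a|$. The substitutions $\theta\to\theta+\pi$, $\tau\to\tau+\pi$ and $\theta\to-\theta$ show that it is even in $a$, even in $s$ and odd in $\ell$. Unless stated otherwise we therefore take $a,s>0$. Direct integration gives
\begin{equation}\label{special}
\rho(\ell,0,s)=\ell,\qquad \rho(\ell,a,0)=\sqrt{\max(\ell^2-a^2,0)}\quad(\ell\geq0).
\end{equation}

Via $e^{i\theta}=v/u$, Eq. \eqref{torus} is the projectivization of the linear system
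\begin{equation}\label{system}
\frac{d}{d\tau}\begin{bmatrix}u\\ v\end{bmatrix}
=\frac{i}{2}\begin{bmatrix}-\ell-s\cos\tau&-a\\ a&\ell+s\cos\tau\end{bmatrix}
\begin{bmatrix}u\\ v\end{bmatrix}.
\end{equation}
Let $\mathbf{M}\in SU(1,1)$ be its monodromy over the period $2\pi$, and let $D=\frac12\operatorname{tr}\mathbf{M}$ be the discriminant. We recall the standard relation between $D$ and $\rho$.

\begin{lemma}[Floquet Dictionary]\label{floquet:lem}
Let $n\in\mathbb{Z}$.

\emph{(i)} One has $\rho\in n+2\mathbb{Z}$ if and only if $(-1)^nD\geq1$.

\emph{(ii)} For fixed $a$ and $s$, the set $\{\ell\mid\rho=n\}$ is a compact interval, on which $|D|>1$ exactly at the interior points. If $\mathbf{M}=\pm\mathbf{I}$ at one of its points then the interval reduces to that point, and conversely.
\end{lemma}

\begin{proof}
The period map of Eq. \eqref{torus} is the M\"obius transformation of the circle induced by $\mathbf{M}$. It has a fixed point if and only if $|D|\geq1$, and exactly two if and only if $|D|>1$. Every solution $\theta$ lifts to a solution of Eq. \eqref{system} with $v=\bar u=|v|e^{i\theta/2}$. If $\theta(2\pi)=\theta(0)+2\pi m$, this lift gives an eigenvalue of $\mathbf{M}$ with sign $(-1)^m$. This proves (i).

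The displacement $\theta(2\pi)-\theta(0)-2\pi n$ is strictly increasing in $\ell$, and it vanishes for some $\theta(0)$ precisely when $\rho=n$. At an interior point of the interval it therefore takes both signs, so $|D|>1$. Conversely, the inequality $|D|>1$ persists under perturbation. If the displacement vanishes identically, it has no zeros for any other $\ell$. If it has a zero without vanishing identically, it takes both signs after a suitable small change of $\ell$.
\end{proof}

The constrictions are thus the parameter values with $s\neq0$ and $\mathbf{M}=\pm\mathbf{I}$.

\subsection{Double confluent Heun equation}
Put
\begin{equation*}
z=e^{i\tau},\quad \alpha=\tfrac{a}{2},\quad \mu=\tfrac{s}{2},\quad \lambda=\alpha^2-\mu^2,\quad w_k=k(k+\ell).
\end{equation*}
With $\gamma=z^{\ell/2}e^{-\mu(z+1/z)/2}$, the substitution
\begin{equation}\label{gauge}
v=\gamma E,\qquad \alpha u=\gamma\,(z\partial_z-\mu z)E
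\end{equation}
converts Eq. \eqref{system} into the double confluent Heun equation of \cite{bt13,bt15}:
\begin{subequations}
\begin{equation}\label{heun}
(z\partial_z+\ell+\mu z^{-1})(z\partial_z-\mu z)E+\alpha^2E=0 .
\end{equation}
For a series $E=\sum_{k\in\varepsilon+\mathbb{Z}}c_kz^k$ this is the recurrence
\begin{equation}\label{rec}
\mu(k+1)c_{k+1}+(w_k+\lambda)c_k-\mu(k+\ell)c_{k-1}=0 .
\end{equation}
\end{subequations}
We call a sequence \emph{rapidly decreasing} if it decays faster than any exponential as $|k|\to\infty$. Since Eq. \eqref{heun} has no singularities in $\mathbb{C}\setminus\{0\}$, the eigenvectors of $\mathbf{M}$ with eigenvalue $e^{\pi i(2\varepsilon+\ell)}$ correspond to the rapidly decreasing solutions of Eq. \eqref{rec} on $\varepsilon+\mathbb{Z}$.

On the lattice $\mathbb{Z}$ the first coefficient in Eq. \eqref{rec} vanishes at $k=-1$, which splits off the half-line $k\geq0$. The principal minors of the coefficient matrix on this half-line obey
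\begin{equation}\label{minors}
P_{k+1}=(w_k+\lambda)P_k+\mu^2w_kP_{k-1},\qquad P_0=1,\quad P_{-1}=0 .
\end{equation}
We collect them in a generating function:
\begin{equation}\label{G}
g_k=\frac{P_k}{k!\,\Gamma(k+\ell+1)},\qquad G(x)=\sum_{k\geq0}g_kx^k,\qquad \xi_\ell=G(1).
\end{equation}

\begin{lemma}[Generating Function]\label{G:lem}
One has $g_k=O(k^{-2})$, locally uniformly in $(\ell,\alpha,\mu)\in\mathbb{C}^3$, so $\xi_\ell$ is entire in these parameters. Moreover,
\begin{subequations}
\begin{equation}\label{sum}
w_{k+1}g_{k+1}+\mu^2g_k=\alpha^2\sum_{j=0}^kg_j,\qquad \lim_{k\to\infty}w_kg_k=\alpha^2\xi_\ell ,
\end{equation}
and for $|x|<1$
\begin{equation}\label{ode}
xG''+(\ell+1)G'=\Bigl(\frac{\alpha^2}{1-x}-\mu^2\Bigr)G .
\end{equation}
\end{subequations}
\end{lemma}

\begin{proof}
Eq. \eqref{minors} says that $w_{k+1}g_{k+1}=(w_k+\lambda)g_k+\mu^2g_{k-1}$, with $g_{-1}=0$. Summation yields the first identity in Eq. \eqref{sum}, which is Eq. \eqref{ode} written in coefficients. For $m_k=\sum_{j\leq k}|g_j|$ and large $k$ it gives $|g_{k+1}|\leq Ck^{-2}m_k$. Hence $m_k$ is bounded, and the remaining claims follow.
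\end{proof}

It is classical that the trace of the monodromy around an irregular singularity involves a product of Stokes multipliers (cf. \cite{gkfs,g19} for the present equation). We derive an explicit formula of this type by evaluating Hill's determinant \cite[Chapter 19]{ww} on the lattice where the recurrence truncates.

\begin{proposition}[Factorized Discriminant]\label{D:prp}
For all real $\ell,a,s$,
\begin{equation}\label{D}
D=\cos\pi\ell+2\pi^2\alpha^2\,\xi_\ell\,\xi_{-\ell}.
\end{equation}
\end{proposition}

\begin{proof}
The analytic function $D-\cos\pi\ell$ is not identically zero, because $D=\cos\pi\sqrt{\ell^2-a^2}$ at $s=0$. By continuity we may thus assume that $a,s\neq0$, $\ell\notin\mathbb{Z}$ and $D\neq\cos\pi\ell$.

Let $h_N(\varepsilon)$ be the determinant of the coefficient matrix of Eq. \eqref{rec} on the indices $k=\varepsilon-N,\ldots,\varepsilon+N$, after row $k$ has been divided by $w_k$. It expands as a sum over all collections of disjoint singletons $\{k\}$ and pairs $\{k,k+1\}$, which carry the weights $\lambda/w_k$ and $\mu^2/w_k$, respectively. Each $1/w_k$ occurs at most once in a term, and the sum is dominated by $\prod_k\bigl(1+(|\lambda|+\mu^2)/|w_k|\bigr)$. So $h=\lim h_N$ is a $1$-periodic meromorphic function, with at most simple poles on $\mathbb{Z}\cup(\mathbb{Z}-\ell)$, that tends to $1$ as $\operatorname{Im}\varepsilon\to\pm\infty$. By Liouville's theorem there is a constant $C$ such that
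\begin{equation}\label{hill}
h(\varepsilon)=\frac{\cos\pi(2\varepsilon+\ell)-C}{\cos\pi(2\varepsilon+\ell)-\cos\pi\ell}.
\end{equation}

Choose $\varepsilon$ such that $e^{\pi i(2\varepsilon+\ell)}$ is an eigenvalue of $\mathbf{M}$. Then $\cos\pi(2\varepsilon+\ell)=D$, so $\varepsilon\notin\mathbb{Z}\cup(\mathbb{Z}-\ell)$. The matrix defining $h_N(\varepsilon)$ maps the corresponding solution $(c_k)$, cut off to its index range, to a vector that decays faster than any exponential in $N$. Its cofactors grow at most exponentially, by Hadamard's inequality. Cramer's rule now gives $h(\varepsilon)c_k=0$ for all $k$. Hence $h(\varepsilon)=0$ and $C=D$.

The functions $w_\varepsilon h_N(\varepsilon)$ converge uniformly near $\varepsilon=0$, where the matrix becomes block triangular. By Eq. \eqref{sum}, the block $0\leq k\leq N$ contributes
\begin{equation*}
\frac{P_{N+1}}{w_1\cdots w_N}=\Gamma(1+\ell)\,w_{N+1}g_{N+1}\longrightarrow\Gamma(1+\ell)\,\alpha^2\xi_\ell .
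\end{equation*}
The contribution $S_N$ of the block $-N\leq k\leq-1$ satisfies $S_{-1}=0$, $S_0=1$ and
\begin{equation*}
N(N-\ell)(S_N-S_{N-1})+\mu^2(S_{N-1}-S_{N-2})=\alpha^2S_{N-1}.
\end{equation*}
This is Eq. \eqref{sum} for the partial sums of $(g_j)$, with $\ell$ replaced by $-\ell$. So $S_N\to\Gamma(1-\ell)\xi_{-\ell}$. Comparison with Eq. \eqref{hill} gives
\begin{equation*}
\frac{\ell\,(D-\cos\pi\ell)}{2\pi\sin\pi\ell}=\Gamma(1+\ell)\Gamma(1-\ell)\,\alpha^2\xi_\ell\xi_{-\ell},
\end{equation*}
and Eq. \eqref{D} follows from the reflection formula for the gamma function.
\end{proof}

\subsection{Truncation to a Jacobi matrix}
When $\ell=-n$ with $n$ a positive integer, the coefficient $w_k=-k(n-k)$ has a second zero at $k=n$. This cuts an $n\times n$ block out of the half-line. Let $\mathbf{N}$ be the matrix with indices $0,\ldots,n-1$ whose only nonzero entries are $N_{k-1,k}=\sqrt{k(n-k)}$, and put
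\begin{equation}\label{H}
\mathbf{H}=(\mu\mathbf{I}+\mathbf{N})^T(\mu\mathbf{I}+\mathbf{N}).
\end{equation}
This tridiagonal matrix has the entries $H_{k,k}=\mu^2+k(n-k)$ and $H_{k-1,k}=H_{k,k-1}=\mu\sqrt{k(n-k)}$. By Eq. \eqref{minors},
\begin{equation}\label{Q}
Q_n:=P_n\big|_{\ell=-n}=\det(\alpha^2\mathbf{I}-\mathbf{H})=\prod_{j=1}^n\frac{a^2-\sigma_j(s)^2}{4},
\end{equation}
where $\sigma_1(s)\leq\cdots\leq\sigma_n(s)$ denote the singular values of $s\mathbf{I}+2\mathbf{N}$. This is the spectral polynomial of \cite{bt13}.

\begin{lemma}[Positivity and Monotonicity]\label{sigma:lem}
For $s>0$ one has
\begin{equation*}
0<\sigma_1(s)<\cdots<\sigma_n(s)\quad\text{and}\quad s-n\leq\sigma_1(s)\leq s .
\end{equation*}
The function $\sigma_1$ is an increasing bijection of $(0,\infty)$.
\end{lemma}

\begin{proof}
The spectrum of $\mathbf{H}$ is simple because its off-diagonal entries are positive. The bounds follow from $\sigma_1\cdots\sigma_n=s^n$ and $\|2\mathbf{N}\|\leq n$. Conjugation by $\operatorname{diag}((-1)^k)$ changes the sign of $\mathbf{N}$, so
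\begin{equation*}
\frac{s}{\sigma_1(s)}=\bigl\|(\mathbf{I}-2s^{-1}\mathbf{N})^{-1}\bigr\|=\Bigl\|\sum_{m=0}^{n-1}(2s^{-1}\mathbf{N})^m\Bigr\| .
\end{equation*}
The last matrix has nonnegative entries that do not increase with $s$. Its norm therefore does not increase either, and $\sigma_1$ is strictly increasing.
\end{proof}

\begin{corollary}[Discriminant on the Axes]\label{axis:cor}
For integral $\ell=n\geq0$,
\begin{equation}\label{Dn}
(-1)^nD=1+2\pi^2\alpha^2\,\xi_n^2\prod_{j=1}^n\frac{\sigma_j(s)^2-a^2}{4}.
\end{equation}
\end{corollary}

\begin{proof}
Since $w_{n+j}|_{\ell=-n}=w_j|_{\ell=n}$, Eq. \eqref{minors} gives $P_{n+j}|_{\ell=-n}=Q_n\,P_j|_{\ell=n}$ (with $Q_0=1$). At $\ell=-n$ the terms with $k<n$ in Eq. \eqref{G} vanish. Hence $\xi_{-n}=Q_n\xi_n$, and it remains to apply Eqs. \eqref{D} and \eqref{Q}.
\end{proof}

\section{Phase-lock areas}\label{sec3}

Throughout this section $n$ is a nonnegative integer.

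\subsection{Constrictions}
We begin with a form of the known criterion for constrictions in terms of entire solutions \cite{gkfs,bt15,bg16}. A proof is included in order to match it with Eq. \eqref{G}.

\begin{lemma}[Trivial Monodromy]\label{trivial:lem}
Let $\ell\geq0$. Then $\mathbf{M}=\pm\mathbf{I}$ if and only if $\ell$ is an integer and $\xi_\ell=0$. In that case $G$ is entire.
\end{lemma}

\begin{proof}
If $\mathbf{M}=\pm\mathbf{I}$, then Eq. \eqref{rec} has two independent rapidly decreasing solutions $c,\tilde c$ on one lattice $\varepsilon+\mathbb{Z}\subset\mathbb{R}$. Their Casoratian $W_k=c_k\tilde c_{k+1}-c_{k+1}\tilde c_k$ obeys $(k+1)W_k=-(k+\ell)W_{k-1}$. Being rapidly decreasing, it vanishes for large $|k|$. Thus some nontrivial combination of $c$ and $\tilde c$ has a support that is bounded below, and by Eq. \eqref{rec} the lowest index in this support is $0$. In the same way, some combination has highest index $-\ell-1$. So $\ell=n$ is an integer. The first combination is proportional to
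\begin{equation}\label{entire}
c_k=\frac{P_k}{(-\mu)^kk!}=\frac{(k+n)!}{(-\mu)^k}\,g_k\quad(k\geq0),\qquad c_k=0\quad(k<0).
\end{equation}
Its decay forces $w_kg_k\to0$, whence $\xi_n=0$ by Eq. \eqref{sum}.

Conversely, let $\ell=n$ and $\xi_n=0$. Put $t_k=\sum_{j\geq k}|g_j|$ and $C=\alpha^2+\mu^2$. Eq. \eqref{sum} now gives $w_{k+1}|g_{k+1}|\leq Ct_k$, so
\begin{equation*}
t_{k+1}\leq C\sum_{j\geq k}\frac{t_j}{w_{j+1}}\leq\frac{C}{k}\,t_k .
\end{equation*}
For large $k$ we get $t_{k+1}\leq t_k/2$, and then the first inequality yields $t_{k+1}\leq2Ct_k/w_{k+1}$. Hence $g_k=O\bigl((2C)^k/(k!\,(k+n)!)\bigr)$. So $G$ is entire, and Eq. \eqref{entire} defines an entire solution $E$ of Eq. \eqref{heun}.

The system \eqref{system} is invariant under $(u,v)(\tau)\mapsto(v,u)(-\tau)$. By Eq. \eqref{gauge}, this produces the second solution $z^{-n}\bigl((z\partial_z-\mu z)E\bigr)(1/z)$. It is nonzero because $\alpha\neq0$, and it contains only negative powers of $z$. Two independent solutions are thus single-valued, i.e. $\mathbf{M}=(-1)^n\mathbf{I}$.
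\end{proof}

Consider now on the unit disc the operator
\begin{equation}\label{S}
\mathrm{S}_a=-\Delta+\frac{a^2}{1-r^2}\qquad(a\geq0)
\end{equation}
with form domain $H^1_0$. Hardy's inequality gives $\int|f|^2/(1-r^2)\leq2\|f\|\,\|\nabla f\|$, so the potential is infinitesimally form bounded. Hence $\mathrm{S}_a$ is self-adjoint with compact resolvent, and it is an analytic family of type (B) in $a^2$ \cite[Chapter VII.4]{kat}. We write $s_{n,k}(a)^2$, with $s_{n,k}(a)>0$ and $k\geq1$, for its $k$th eigenvalue on functions of the form $R(r)e^{in\varphi}$. Thus $s_{n,k}(0)=j_{n,k}$ is the $k$th positive zero of the Bessel function $J_n$.

\begin{proposition}[Dirichlet Spectrum]\label{dirichlet:prp}
For $a,s>0$ one has $\xi_n=0$ if and only if $s=s_{n,k}(a)$ for some $k\geq1$. The functions $s_{n,1}<s_{n,2}<\cdots$ are analytic and strictly increasing on $[0,\infty)$, and
\begin{equation}\label{lower}
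s_{n,k}(a)>a+n+2k-1 .
\end{equation}
\end{proposition}

\begin{proof}
By Eq. \eqref{ode} with $\ell=n$, the function $R(r)=r^nG(r^2)$ satisfies
\begin{equation*}
-R''-\frac{R'}{r}+\Bigl(\frac{n^2}{r^2}+\frac{a^2}{1-r^2}\Bigr)R=s^2R ,
\end{equation*}
and up to a factor it is the only solution that is bounded at $r=0$. Any eigenfunction with eigenvalue $s^2$ is smooth in the open disc, so it is a multiple of $R(r)e^{in\varphi}$. The Dirichlet condition then gives $\xi_n=R(1)=0$. Conversely, if $\xi_n=0$ then $G$ is entire, so $R(r)e^{in\varphi}$ belongs to $H_0^1$ and is an eigenfunction. In particular the eigenvalues in this sector are simple. They are therefore analytic in $a^2$, with a positive derivative.

For $c>0$ and almost all $r\in(0,1)$,
\begin{equation*}
\frac{a^2}{1-r^2}>2ac-c^2+c^2r^2 .
\end{equation*}
On the whole plane, the $k$th eigenvalue of $-\Delta+c^2r^2$ with angular momentum $n$ equals $2c(n+2k-1)$. Extending functions by zero, we obtain from the min-max principle that $s_{n,k}^2>2c(a+n+2k-1)-c^2$. The choice $c=a+n+2k-1$ yields Eq. \eqref{lower}.
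\end{proof}

\subsection{Rotation number on the axes}
Lemma \ref{sigma:lem} and Eq. \eqref{lower} separate the zeros of the finite block from those of the tail. This suffices to read off the rotation number. Let $\sigma_0=0$ and $\sigma_{n+1}=\infty$.

\begin{proposition}[Counting Rule]\label{count:prp}
Let $\ell=n\geq1$, $s>0$ and $0\leq j\leq n$.

\emph{(i)} If $j$ is even and $\sigma_j(s)\leq a\leq\sigma_{j+1}(s)$, then $\rho=n-j$.

\emph{(ii)} If $j$ is odd and $\sigma_j(s)<a<\sigma_{j+1}(s)$, then $|\rho-(n-j)|<1$.
\end{proposition}

\begin{proof}
By Lemma \ref{sigma:lem}, the strips $\Omega_j=\{(a,s)\mid s>0,\ \sigma_j(s)<a<\sigma_{j+1}(s)\}$ are connected. For $j\geq1$ we have $s\leq\sigma_1(s)+n<a+n$ on $\Omega_j$, so $\xi_n\neq0$ there by Proposition \ref{dirichlet:prp}. Eq. \eqref{Dn} now shows that $(-1)^nD\geq1$ on the even strips and $(-1)^nD<1$ on the odd strips. By Lemma \ref{floquet:lem}, $\rho$ is a constant in $n+2\mathbb{Z}$ on each even strip, while on each odd strip it stays strictly between two consecutive elements of $n+2\mathbb{Z}$.

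The singular values at $s=0$ are the numbers $2\sqrt{k(n-k)}$ with $0\leq k<n$, that is,
\begin{equation*}
\sigma_j(0)^2=n^2-(n-2\lfloor j/2\rfloor)^2\qquad(1\leq j\leq n).
\end{equation*}
For odd $j$, the value $a=\sqrt{n^2-(n-j)^2}$ lies strictly between $\sigma_j(0)$ and $\sigma_{j+1}(0)$. The point $(a,0)$ thus belongs to the closure of $\Omega_j$, and there $\rho=n-j$ by Eq. \eqref{special}. This proves (ii).

For even $j$ with $0<j<n$, the strip $\Omega_j$ borders on both $\Omega_{j-1}$ and $\Omega_{j+1}$, so $\rho=n-j$ by continuity. For $j=0$ we let $a\to0$, and for even $j=n$ we let $s\to0$ with $a>n$; Eq. \eqref{special} gives the asserted value in both cases. The endpoints in (i) follow by continuity.
\end{proof}

Since $\rho(0,a,s)=0$ and $\sigma_1(s)\geq s-n$, we conclude that for all $n\geq0$ and $a,s\geq0$:
\begin{equation}\label{ceiling}
\rho(n,a,s)\leq n,\qquad\text{with equality if}\quad s\geq a+n .
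\end{equation}

\subsection{Return map}
Following \cite{bib}, we embed Eq. \eqref{torus} as the case $\eta=0$ in the family $d\theta/d\tau=F$ with
\begin{equation*}
F=\ell+a\eta+a\cos\theta+s\cos\tau+s\eta\cos(\theta-\tau),
\end{equation*}
and we let $\eta$ and $a$ depend on $s$, at fixed $\ell$, according to the Painlev\'e III system
\begin{equation}\label{P3}
s\eta'=a-(\ell+a\eta)\eta,\qquad sa'=(\ell+a\eta)a-s^2\eta .
\end{equation}
To see that this deformation is isomonodromic, put $\nu=\ell+a\eta$ and $K=\sin\tau+\frac{a}{s}\sin\theta-\eta\sin(\theta-\tau)$. Then
\begin{equation*}
K_\tau+FK_\theta-KF_\theta=\tfrac{a^2}{s}-s\eta^2+\bigl(\tfrac{\nu a}{s}-s\eta\bigr)\cos\theta+\cos\tau+(\eta+a-\nu\eta)\cos(\theta-\tau),
\end{equation*}
which is the total $s$-derivative of $F$ along Eq. \eqref{P3}. So the fields $\partial_\tau+F\partial_\theta$ and $\partial_s+K\partial_\theta$ commute. As $K$ is $2\pi$-periodic in $\tau$ and $\theta$, the lifted period maps along a solution are conjugate. In particular, they have the same rotation number and the same number of fixed points on the circle.

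Start a solution at $s=s_0$ with $\eta=0$ and $a=a_0>0$. If $\eta$ has a next zero $s_1>s_0$, then this zero is simple and $a(s_1)<0$, because $\eta=a=0$ is an equilibrium. The sign of $a$ is immaterial in Eq. \eqref{torus}, so we define the \emph{return map} by
\begin{equation}\label{Pi}
\Pi(\ell,a_0,s_0)=(\ell,-a(s_1),s_1).
\end{equation}
By transversality, $\Pi$ is an analytic diffeomorphism from an open set onto an open set.

The map extends analytically to $a_0=0$, as was shown in \cite{g23}. Indeed, the system for $(\eta,a)/a_0$ is analytic in $a_0$, and at $a_0=0$ it reduces to Bessel's equation of order $\ell$ for the first component. Hence $\Pi(\ell,0,s_0)=(\ell,0,s_1)$, where $s_1$ is the next zero of the cylinder function vanishing at $s_0$. The following lemma supplies a global domain.

\begin{lemma}[Invariant Cone]\label{cone:lem}
The map $\Pi$ is defined on the whole cone $\mathcal{K}=\{(\ell,a,s)\mid a\geq0,\ s>a+|\ell|\}$, and $\Pi(\mathcal{K})\subset\mathcal{K}$.
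\end{lemma}

\begin{proof}
We may assume that $a_0>0$. As long as $|\eta|<1$, write $\eta=\sin\psi$ with $|\psi|<\frac{\pi}{2}$. Elimination of $a=(s\eta'+\ell\eta)/(1-\eta^2)$ turns Eq. \eqref{P3} into
\begin{equation}\label{pendulum}
\psi''+\frac{\psi'}{s}=\frac{\ell^2\sin\psi}{s^2\cos^3\psi}-\sin\psi\cos\psi=\beta\,\frac{\partial\beta}{\partial\psi},
\qquad \beta=\cos\psi-\frac{|\ell|}{s\cos\psi}.
\end{equation}
It follows that
\begin{equation*}
\frac{d}{ds}\bigl(\beta^2-\psi'^2\bigr)=\frac{2|\ell|\beta}{s^2\cos\psi}+\frac{2\psi'^2}{s},
\end{equation*}
which is nonnegative while $\beta>0$. Initially $\beta=1-|\ell|/s_0>a_0/s_0=\psi'>0$, so the initial value of $\beta^2-\psi'^2$ is $\kappa^2$ for some $\kappa>0$. The inequalities
\begin{equation*}
\kappa\leq\beta\leq\cos\psi\quad\text{and}\quad|\psi'|<\beta\leq1
\end{equation*}
therefore persist, and the solution exists for all $s\geq s_0$.

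Eq. \eqref{pendulum} can now be written as $(s\psi')'+sq\psi=0$ with
\begin{equation*}
q=\frac{\sin\psi}{\psi}\,\beta\,\Bigl(1+\frac{|\ell|}{s\cos^2\psi}\Bigr)\geq\frac{2\kappa}{\pi}.
\end{equation*}
Sturm comparison with Bessel's equation shows that $\psi$ has a next zero $s_1$. There the inequality $|\psi'|<\beta$ reads $|a(s_1)|<s_1-|\ell|$.
\end{proof}

For $k\geq1$ we introduce the constriction curves and the regions between them:
\begin{align*}
\mathcal{C}_{n,k}&=\{(n,a,s_{n,k}(a))\mid a>0\},\\
\mathcal{B}_{n,k}&=\{(\ell,a,s)\in\mathcal{U}_n\mid s_{n,k}(a)<s<s_{n,k+1}(a)\},
\end{align*}
where $\mathcal{U}_n=\{(\ell,a,s)\mid a,s>0,\ \rho=n,\ |D|>1\}$.

\begin{proposition}[Self-Similarity]\label{self:prp}
Each $\mathcal{B}_{n,k}$ is a connected component of $\mathcal{U}_n$. The return map restricts to analytic diffeomorphisms of $\mathcal{C}_{n,k}$ onto $\mathcal{C}_{n,k+1}$ and of $\mathcal{B}_{n,k}$ onto $\mathcal{B}_{n,k+1}$.
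\end{proposition}

\begin{proof}
On $\mathcal{C}_{n,k}$ we have $\mathbf{M}=\pm\mathbf{I}$, and $\rho=n$ by Eqs. \eqref{lower}, \eqref{ceiling}. By Lemma \ref{floquet:lem}, the set $\mathcal{U}_n$ therefore avoids the surfaces $s=s_{n,k}(a)$. Between two consecutive surfaces one has $\xi_n\neq0$ and $s>a+n$. Eqs. \eqref{Dn}, \eqref{ceiling} and Lemma \ref{floquet:lem} show that the fibre of $\mathcal{U}_n$ over such a point $(a,s)$ is an open interval containing $\ell=n$. This proves the first assertion.

These fibres lie inside $(n-1,n+1)$, because $s>a+n+1$ implies that $\rho(n\pm1,a,s)=n\pm1$. On the closure of $\mathcal{B}_{n,k}$ in $\mathbb{R}^3$ we thus have $s\geq s_{n,1}(a)>a+n+1\geq a+|\ell|$. So this closure, which contains $\mathcal{C}_{n,k}$, lies in $\mathcal{K}$.

The image $\Pi(\mathcal{C}_{n,k})$ is a connected set of constrictions with $\ell=n$, so it lies on a single curve $\mathcal{C}_{n,m}$. As $a\to0$ the image point tends to $(n,0,j_{n,k+1})$, whence $m=k+1$. As $a\to\infty$ its last coordinate tends to infinity, since $\Pi$ increases $s$. The image is therefore the whole curve.

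Likewise, $\Pi(\mathcal{B}_{n,k})$ is an open connected subset of $\mathcal{U}_n$. For $j_{n,k}<s<j_{n,k+1}$, Sturm's separation theorem gives $\Pi(n,0,s)=(n,0,s_1)$ with $j_{n,k+1}<s_1<j_{n,k+2}$. Taking $(n,a,s)$ with small $a>0$, we infer that $\Pi(\mathcal{B}_{n,k})\subset\mathcal{B}_{n,k+1}$. It remains to check that the image is relatively closed. Let $p_i\in\mathcal{B}_{n,k}$ and $\Pi(p_i)\to p_*\in\mathcal{B}_{n,k+1}$. The points $p_i$ are bounded, because they lie in $\mathcal{K}$ and $\Pi$ increases $s$. Any limit point $p$ belongs to $\mathcal{K}$ and satisfies $\Pi(p)=p_*$. Since $\Pi$ preserves the plane $a=0$, the rotation number and the number of fixed points, we have $p\in\mathcal{U}_n$. Hence $p\in\mathcal{B}_{n,k}$.
\end{proof}

\subsection{Phase-lock portrait}
We now return to the parameters of Eq. \eqref{rsj} and gather the results. By symmetry it suffices to describe the areas with $n\geq0$ in the half-plane $A\geq0$.

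\begin{theorem}[Phase-Lock Portrait]\label{main:thm}
Let $\omega>0$, and let $A_{n,k}(\omega)$ be the positive square root of the $k$th Dirichlet eigenvalue of the operator \eqref{disc} with angular momentum $n\geq0$.

\emph{(i)} The constrictions of $L_n$ with $A>0$ are exactly the points $(n\omega,A_{n,k}(\omega))$, $k\geq1$. Each $A_{n,k}$ is analytic and strictly increasing on $0<\omega<\infty$, with
\begin{equation*}
A_{n,k}(\omega)>1+(n+2k-1)\omega\quad\text{and}\quad\lim_{\omega\to\infty}A_{n,k}(\omega)/\omega=j_{n,k}.
\end{equation*}

\emph{(ii)} For $n\geq1$,
\begin{equation*}
L_n\cap\Lambda_n\cap\{A\geq0\}=\{(n\omega,A)\mid A\geq A_n^*\},
\end{equation*}
where $A_n^*\in[1,1+n\omega]$ is the unique positive solution of $\sigma_1(A/\omega)=1/\omega$, or equivalently the largest real value of $A$ at which $Q_n$ vanishes. Apart from its endpoint and the constrictions, this ray lies in the interior of $L_n$.

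\emph{(iii)} The area $L_{n+1}$ lies in the half-plane $B>n\omega$. The part of $L_n$ with $A\geq1+(n+1)\omega$ lies in the strip $|B-n\omega|<\omega$.

\emph{(iv)} The return map \eqref{Pi}, which acts on all three parameters, is defined whenever $A>1+|B|$. It carries the $k$th constriction curve of $L_n$ diffeomorphically onto the next one, and it does the same for the component of the interior between the $k$th and $(k+1)$th curves.
\end{theorem}

\begin{proof}
The operator \eqref{disc} equals $\omega^2\mathrm{S}_{1/\omega}$, so $A_{n,k}(\omega)=\omega s_{n,k}(1/\omega)$, and its eigenvalues increase strictly with $\omega$. Part (i) thus follows from Lemma \ref{trivial:lem}, Proposition \ref{dirichlet:prp} and Eq. \eqref{ceiling}. By Proposition \ref{count:prp} and Eq. \eqref{special}, one has $\rho(n,a,s)=n$ if and only if $a\leq\sigma_1(s)$. Part (ii) then follows from Lemma \ref{sigma:lem} and Eq. \eqref{Dn}. Part (iii) follows from Eq. \eqref{ceiling} and the monotonicity of $\rho$ in $\ell$. Part (iv) restates Lemma \ref{cone:lem} and Proposition \ref{self:prp}.
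\end{proof}

We have not determined the critical points of the higher branches $\sigma_2,\ldots,\sigma_n$. The separate monotonicity conjecture of \cite{gn}, which involves these branches, is therefore not settled here.

\section{Spectral curves}\label{sec4}

In this section $\alpha$ and $\mu$ are complex. The spectral curve is
\begin{equation*}
\Gamma_n=\{(\lambda,\mu)\in\mathbb{C}^2\mid Q_n=0\}.
\end{equation*}
As $\Gamma_1$ is a line, we take $n\geq2$. The genus formula was reduced in \cite{gn} to a smoothness statement, which we deduce from Eq. \eqref{ode}.

\begin{lemma}[Smoothness]\label{smooth:lem}
As a polynomial in $(\alpha^2,\mu^2)$, the determinant $Q_n$ has a nonzero gradient at each of its zeros with $\mu\neq0$.
\end{lemma}

\begin{proof}
Let $\ell=-n$ and
\begin{equation*}
\mathrm{L}=x\partial_x^2+(1-n)\partial_x+\mu^2-\frac{\alpha^2}{1-x},\qquad G_0=\sum_{k=0}^{n-1}\frac{P_k\,x^k}{w_1\cdots w_k}.
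\end{equation*}
The summation that led to Eq. \eqref{sum} gives
\begin{equation}\label{defect}
\mathrm{L}G_0=-\frac{Q_n}{w_1\cdots w_{n-1}}\,x^{n-1}+O(x^n).
\end{equation}
Suppose that $Q_n$ and its gradient vanish at a point with $\mu\neq0$. For $f$ regular at $x=0$, put $\langle f\rangle=\operatorname{Res}_{x=0}(x^{-n}G_0^2f)$. The operator $\mathrm{L}$ is symmetric for the pairing $\operatorname{Res}_{x=0}(x^{-n}f_1f_2)$. Upon differentiating Eq. \eqref{defect} with respect to $\mu^2$ and $\alpha^2$ and pairing with $G_0$, we therefore find
\begin{equation}\label{moments}
\langle1\rangle=\langle(1-x)^{-1}\rangle=0 .
\end{equation}

Since $Q_n=0$, the polynomial $G_0$ extends to a power series $\tilde G=G_0+O(x^n)$ with $\mathrm{L}\tilde G=0$. Replacing $G_0$ by $\tilde G$ does not change $\langle f\rangle$. With $\delta=x\partial_x$ and $U=\frac{n^2}{4}+\frac{\alpha^2x}{1-x}-\mu^2x$, the function $x^{-n/2}\tilde G$ is annihilated by $\delta^2-U$. Its square $Z$ thus satisfies $\delta^3Z=4U\delta Z+2(\delta U)Z$. We multiply this identity by $p=x^m(1-x)$, with $m\geq0$, and take the constant term. Integration by parts gives
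\begin{equation*}
\bigl\langle x^{-1}(-\delta^3p+4U\delta p+2p\,\delta U)\bigr\rangle=0 .
\end{equation*}
The function inside the brackets is $(4m+6)\mu^2x^{m+1}$ plus a linear combination of $1,x,\ldots,x^m$ and $(1-x)^{-1}$. Starting from Eq. \eqref{moments}, induction yields $\langle x^m\rangle=0$ for all $m\geq0$. This contradicts $\langle x^{n-1}\rangle=1$.
\end{proof}

The remaining step uses the palindromic factorization of $Q_n$ and a compactification of the curve (cf. \cite{bt13,gn}).

\begin{theorem}[Genus Formula]\label{genus:thm}
For $n\geq2$ the geometric genus of $\Gamma_n$ equals $(\lceil n/2\rceil-1)(\lfloor n/2\rfloor-1)$.
\end{theorem}

\begin{proof}
Let $\mathbf{J}$ be the matrix that reverses the order of the coordinates. Since $\mathbf{J}\mathbf{N}\mathbf{J}=\mathbf{N}^T$, the square of $\mu\mathbf{J}+\mathbf{J}\mathbf{N}$ is $\mathbf{H}$. Hence
\begin{equation*}
Q_n=(-1)^n\Phi(\alpha,\mu)\Phi(-\alpha,\mu),\qquad\Phi(\alpha,\mu)=\det(\alpha\mathbf{I}-\mu\mathbf{J}-\mathbf{J}\mathbf{N}).
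\end{equation*}
A zero of $\Phi$ with $\mu\neq0$ has $\alpha\neq0$, because $\Phi(0,\mu)=\pm\mu^n$. At such a zero, Lemma \ref{smooth:lem} shows that $d\Phi\neq0$ and $\Phi(-\alpha,\mu)\neq0$. The zeros with $\mu=0$ are smooth points as well, since $\mathbf{J}\mathbf{N}$ has simple eigenvalues: $0$, the numbers $\pm\sqrt{k(n-k)}$ with $1\leq k<n/2$, and also $n/2$ if $n$ is even.

The eigenspaces of $\mathbf{J}$ for the eigenvalues $\pm1$ have dimensions $n_+=\lceil n/2\rceil$ and $n_-=\lfloor n/2\rfloor$. So $\Phi$ has bidegree $(n_+,n_-)$ in $(\alpha-\mu,\alpha+\mu)$. Its leading coefficient in either variable is the characteristic polynomial of the opposite diagonal block of $\mathbf{J}\mathbf{N}$. These two blocks are the restrictions of $\pm\frac12(\mathbf{N}+\mathbf{N}^T)$ to the eigenspaces, and they have simple spectra because $\mathbf{N}+\mathbf{N}^T$ is a Jacobi matrix. The closure of $\{\Phi=0\}$ in $\mathbb{P}^1\times\mathbb{P}^1$ therefore avoids $(\infty,\infty)$ and meets both lines at infinity transversally.

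This closure is thus a smooth curve of bidegree $(n_+,n_-)$ with $n_\pm\geq1$. It is consequently irreducible, of genus $(n_+-1)(n_--1)$. Finally, $(\alpha,\mu)\mapsto(\alpha^2-\mu^2,\mu)$ maps $\{\Phi=0\}$ onto $\Gamma_n$ and is injective for $\mu\neq0$, so it is birational.
\end{proof}

\section{Low-frequency limit}\label{sec5}

To finish, we magnify a neighborhood of $(B,A)=(0,1)$ by writing
\begin{equation*}
B=\omega\ell,\qquad A=1+\omega y\qquad(\text{so } s=a+y),
\end{equation*}
and let $\omega\to0$. A parquet pattern is known to emerge at low frequencies from numerical work and from slow-fast analysis \cite{krs,bg17,bib}. In the present scaling it can be read off from Eq. \eqref{D}. Let $I_0=(-\infty,1)$ and $I_p=(2p-1,2p+1)$ for $p\geq1$.

\begin{proposition}[Parquet Limit]\label{parquet:prp}
\emph{(i)} For $n\geq0$ and $k\geq1$,
\begin{equation*}
A_{n,k}(\omega)=1+(n+2k-1)\omega+O(\omega^2)\qquad(\omega\to0).
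\end{equation*}

\emph{(ii)} Let $p,q\geq0$ be integers. On any compact subset of the cell
\begin{equation*}
\{(\ell,y)\mid y+\ell\in I_p,\ y-\ell\in I_q\}
\end{equation*}
one has $\rho=p-q$ for all sufficiently small $\omega$.
\end{proposition}

\begin{proof}
For (i), take the first $k$ eigenfunctions of $-\Delta+a^2r^2$ with angular momentum $n$. Multiply them by a fixed radial cutoff that is supported in $r^2<\frac12$ and equals $1$ near the origin; this causes errors that are exponentially small in $a$. On the support one has $(1-r^2)^{-1}\leq1+r^2+2r^4$, and the expectation of $r^4$ is $O(a^{-2})$. The min-max principle gives $s_{n,k}(a)^2\leq a^2+2a(n+2k-1)+O(1)$. Together with Eq. \eqref{lower} this proves (i).

For (ii), put $\hat G(X)=G(X/a)$. Eq. \eqref{ode} becomes
\begin{equation}\label{scaled}
X\hat G''+(\ell+1)\hat G'=V\hat G,\qquad V=\frac14\Bigl(\frac{X}{1-X/a}-2y-\frac{y^2}{a}\Bigr).
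\end{equation}
By Eq. \eqref{minors}, $a^{-k}P_k$ is a polynomial in $(a^{-1},\ell,y)$, and the Taylor coefficients $\hat g_k=a^{-k}g_k$ satisfy
\begin{equation*}
w_{k+1}\hat g_{k+1}=\bigl(a^{-1}w_k+O(1)\bigr)\hat g_k+O(1)\hat g_{k-1}.
\end{equation*}
For any $\epsilon>0$ we thus have $|\hat g_{k+1}|\leq\epsilon(|\hat g_k|+|\hat g_{k-1}|)$ once $k$ and $a$ are large. As $a\to\infty$, the function $\hat G$ therefore converges locally uniformly in $(X,\ell,y)$ to the corresponding solution of the limiting equation:
\begin{equation*}
\hat G_\infty(X)=\frac{e^{-X/2}}{\Gamma(\ell+1)}\,{}_1F_1(b;\ell+1;X),\qquad b=\frac{1+\ell-y}{2}.
\end{equation*}

Within the cell $b$ is never a nonpositive integer. As $X\to+\infty$ one then has $\hat G_\infty\sim e^{X/2}X^{b-\ell-1}/\Gamma(b)$ and $\hat G_\infty'/\hat G_\infty\to\frac12$, uniformly on our compact set \cite[Section 13.7]{nist}. We can thus fix $X_0$ such that, for all large $a$, one has $|\hat G|>1$ and $\hat G\hat G'>0$ at $X_0$, while $V>0$ on $[X_0,a)$. By Eq. \eqref{scaled},
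\begin{equation*}
(X^{\ell+1}\hat G\hat G')'=X^{\ell+1}\hat G'^2+X^\ell V\hat G^2 ,
\end{equation*}
so $|\hat G|$ increases on $[X_0,a)$. Hence $|\xi_\ell|>1$, and likewise $|\xi_{-\ell}|>1$.

By Eq. \eqref{D} we now have $|D|>1$ on the compact set for large $a$, so $\rho$ is an integer there. We may enlarge the set so that it is convex and contains the point $(\ell,y)=(p-q,p+q)$. Then $\rho$ is constant on it. At that point $s\geq a+|\ell|$, so $\rho=p-q$ by Eq. \eqref{ceiling}.
\end{proof}

Part (i) shows that the lower bound in Theorem \ref{main:thm} (i) is asymptotically exact. The cell with $(p,q)=(n+1,1)$ projects onto the whole interval $n-1<\ell<n+1$. The half-plane and the strip in Theorem \ref{main:thm} (iii) can therefore not be narrowed by any fixed fraction of $\omega$.

\begin{thebibliography}{99}

\bibitem{bib} Y. Bibilo and A.A. Glutsyuk, On families of constrictions in model of overdamped Josephson junction and Painlev\'e 3 equation, Nonlinearity 35 (2022), 5427--5480.

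\bibitem{bg16} V.M. Buchstaber and A.A. Glutsyuk, On determinants of modified Bessel functions and entire solutions of double confluent Heun equations, Nonlinearity 29 (2016), 3857--3870.

\bibitem{bg17} V.M. Buchstaber and A.A. Glutsyuk, On monodromy eigenfunctions of Heun equations and boundaries of phase-lock areas in a model of overdamped Josephson effect, Proc. Steklov Inst. Math. 297 (2017), 50--89.

\bibitem{bkt} V.M. Buchstaber, O.V. Karpov, and S.I. Tertychnyi, Rotation number quantization effect, Theoret. and Math. Phys. 162 (2010), 211--221.

\bibitem{bt13} V.M. Buchstaber and S.I. Tertychnyi, Explicit solution family for the equation of the resistively shunted Josephson junction model, Theoret. and Math. Phys. 176 (2013), 965--986.

\bibitem{bt15} V.M. Buchstaber and S.I. Tertychnyi, Holomorphic solutions of the double confluent Heun equation associated with the RSJ model of the Josephson junction, Theoret. and Math. Phys. 182 (2015), 329--355.

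\bibitem{dg} J.F. van Diejen and T. G\"orbe, Elliptic Racah polynomials, Lett. Math. Phys. 112 (2022), Paper No. 66.

\bibitem{g19} A.A. Glutsyuk, On constrictions of phase-lock areas in model of overdamped Josephson effect and transition matrix of the double-confluent Heun equation, J. Dyn. Control Syst. 25 (2019), 323--349.

\bibitem{g23} A.A. Glutsyuk, On germs of constriction curves in model of overdamped Josephson junction, dynamical isomonodromic foliation and Painlev\'e 3 equation, Mosc. Math. J. 23 (2023), 479--513.

\bibitem{gkfs} A.A. Glutsyuk, V.A. Kleptsyn, D.A. Filimonov, and I.V. Schurov, On the adjacency quantization in an equation modeling the Josephson effect, Funct. Anal. Appl. 48 (2014), 272--285.

\bibitem{gn} A.A. Glutsyuk and I.V. Netay, On spectral curves and complexified boundaries of the phase-lock areas in a model of Josephson junction, J. Dyn. Control Syst. 26 (2020), 785--820.

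\bibitem{kat} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{krs} V.A. Kleptsyn, O.L. Romaskevich, and I.V. Schurov, Josephson effect and slow-fast systems (in Russian), Nanostructures. Mathematical Physics and Modelling 8 (2013), 31--46.

\bibitem{kr} A. Klimenko and O. Romaskevich, Asymptotic properties of Arnold tongues and Josephson effect, Mosc. Math. J. 14 (2014), 367--384.

\bibitem{lik} K.K. Likharev, \emph{Dynamics of Josephson Junctions and Circuits}, Gordon and Breach, New York, 1986.

\bibitem{nist} F.W.J. Olver, D.W. Lozier, R.F. Boisvert, and C.W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{sha} S. Shapiro, Josephson currents in superconducting tunneling: the effect of microwaves and other observations, Phys. Rev. Lett. 11 (1963), 80--82.

\bibitem{ww} E.T. Whittaker and G.N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, Cambridge, 1927.

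\end{thebibliography}

\end{document}
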